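\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\past}[1]{{\Downarrow}#1}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\s}[1]{\mathsf{#1}}

\begin{document}

\title{Removing Confusion from Every Bounded Petri Net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruni, Melgratti and Montanari compile a finite occurrence net into a confusion-free net with persistent places, whose computations match the branching cell decompositions of Abbes and Benveniste. They leave nets with cycles open, and conjecture that safety and a regularity condition are needed. We show that neither is. Every bounded Petri net is implemented by a finite, ordinary, $2$-bounded, confusion-free net with the same exact correspondence. The unfolding need not be locally finite, and its branching cells may be infinite. Independent random choices in the new net define a measure that does not depend on the schedule and is concentrated on the maximal runs of the given net. The result is sharp in four ways: i)~safe target nets do not suffice, even with persistent places; ii)~a null set of exceptional runs is unavoidable; iii)~the input must be bounded; iv)~the exact target is computable for locally finite nets but not in general, although a coarser target with the same probabilistic guarantees always is.
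\end{abstract}

\maketitle

\section{Introduction}

In a truly concurrent model, executions that differ only in the order of independent events count as one computation. If choices are made at random, a computation should therefore have one probability, however it is interleaved. The obstacle is \emph{confusion}: an event may change the alternatives to another event that is independent of it.

\begin{figure}[ht]
\[
\begin{array}{c|c|l}
\text{net}&\text{marking}&\text{transitions}\\ \hline
N_1&\{1,2,7\}&\s a:1\to3\quad \s d:1\to6\quad \s e:7\to8\quad \s f:7\to9\\
&&\s b:2\to4\quad \s c:2,3,8\to5\quad \s r:4,6,9\to1,2,7\\ \hline
N_2&\{1,2\}&\s a:1\to1\quad \s d:1\to3\quad \s b:2\to4\quad \s c:2,3\to5\\ \hline
N_3&\{1,2\}&\s a:1\to1\quad \s b:2\to2\quad \s c:1,2\to3\\ \hline
N_4&\{1\}&\s a:1\to1,2\quad \s d:1\to3\quad \s b:2\to4\quad \s c:2,3\to5
\end{array}
\]
\caption{Four nets with confusion and cycles}\label{fig:nets}
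\end{figure}

Take the net $N_1$ of Fig.~\ref{fig:nets}, a cyclic variant of the running example of~\cite{BMM}. The transition $\s b$ is concurrent with $\s a$ and $\s e$. If it fires first, it has no competitor. If it fires last, it is chosen against $\s c$. The remedy is to delay $\s b$ until the fate of $\s c$ is known, that is, until $\s d$ \emph{or} $\s f$ has fired, or both $\s a$ and $\s e$ have.

Probability is well understood in the absence of confusion~\cite{VVW}. Abbes and Benveniste (AB)~\cite{AB06,AB08} treat confusion by cutting the event structure of a net, as it is executed, into units of choice called \emph{branching cells}. This works when the event structure is \emph{locally finite}. In~\cite{AB09} they construct probabilities for safe nets with arbitrary confusion, by showing that unfair executions are negligible. These works describe a measure on runs. They do not give a net that produces it by ordinary firings.

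Bruni, Melgratti and Montanari (BMM)~\cite{BMM} give such a net when the input is a finite occurrence net. Their target is confusion-free and uses \emph{persistent} places, which stay marked forever, to express disjunctive causes. Their main theorem says that its computations are exactly AB's decompositions. The related work we know of studies the event structures of nets with persistence~\cite{BBC}, probabilities in acyclic nets~\cite{Alm,BK}, and branching cells of stable event structures~\cite{GB}. It does not settle the problem with which~\cite{BMM} ends, the extension to nets with cycles. BMM conjecture that this is possible only for safe nets in which a cell is always restarted with no tokens left over from earlier rounds.

\subsection*{Problem statement}
\emph{Which finite nets can be replaced by a finite confusion-free net that executes their branching cells?} Following~\cite{BMM}, we ask of the replacement that:
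\begin{enumerate}
\item it makes no use of time;
\item concurrent choices are drawn independently;
\item two enabled transitions are either concurrent or alternatives of one random choice;
\item its classes of equivalent firing sequences correspond one-to-one to processes, from which they can be recovered;
\item equivalent firing sequences have the same probability;
\item the maximal computations have total probability $1$.
\end{enumerate}
The correspondence with AB is the demanding part. It forbids any additional waiting, so a sequential simulation of the net is not a solution.

\subsection*{Overview of the approach}
Cycles raise three difficulties.

First, disjunctive causes recur, while a persistent place can serve only once. An ordinary place with two producers also expresses a disjunction, as is known from asynchronous circuits~\cite{YKK}. But an unanswered attempt to read it must eventually be withdrawn, and the withdrawal races with the arrival of the token. We never withdraw a read. Once the reader knows its answer, it puts a token in every place it was reading, so that all reads complete and their net effect is zero.

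Second, the evidence that a cell may fire can lie arbitrarily far away, spread over concurrent events. We split it into connected pieces and prove that, in any history, only boundedly many events can still be needed to recognise an unfinished piece. This is the combinatorial core of the paper. It lets us keep those events in finitely many reusable slots, in the manner of the bounded time-stamps of~\cite{Zie,CMZ,MS}.

Third, branching cells can be infinite, as in $N_3$. We execute such a cell one layer at a time, as in the Foata normal form~\cite{CF}, and remember which enabled events have been refused.

\subsection*{Contribution}
The following statement summarises Theorems~\ref{thm:impl}, \ref{thm:conc} and~\ref{thm:prob} and Corollary~\ref{cor:corr}.

\begin{mainthm}
For every bounded net $N$ there is a finite, $2$-bounded, confusion-free net $\U(N)$, without persistent places or arc weights, that meets requirements (1)--(6). The firing sequences of $\U(N)$ that fire only finite cells yield exactly AB's decompositions into branching cells. If $N$ is locally finite, all cells are finite.
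\end{mainthm}

Finite occurrence nets are bounded and locally finite, so this extends the correspondence theorem of~\cite{BMM}. The existence of a measure for all safe nets is due to~\cite{AB09}; what is new is the finite confusion-free net. Theorems~\ref{thm:sharp} and~\ref{thm:eff} prove the four sharpness claims of the abstract.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} recalls the background and reduces bounded nets to safe ones. Then: (i)~we define the execution of possibly infinite cells (Section~\ref{sec:cells}); (ii)~we compile it into a net (Section~\ref{sec:compile}); (iii)~we describe the processes of that net (Section~\ref{sec:conc}); (iv)~we add probabilities (Section~\ref{sec:prob}); and (v)~we prove sharpness (Section~\ref{sec:sharp}). Proofs are collected in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Petri Nets and Confusion}
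A \emph{net} $N=(P,T,F,m_0)$ has finitely many places and transitions and no arc weights. The preset $\pre t$ and the postset $t^\bullet$ of each transition are nonempty. A net is \emph{$k$-bounded} if no reachable marking has more than $k$ tokens in a place, \emph{bounded} if this holds for some $k$, and \emph{safe} if it holds for $k=1$.

We call a net \emph{confusion-free} if any two transitions enabled at the same reachable marking have equal or disjoint presets. This is the property that BMM prove of their encoding. It excludes both symmetric and asymmetric confusion.

A \emph{swap} exchanges two consecutive firings of transitions that are enabled together and have disjoint presets. In a confusion-free net, an enabled transition $t$ stays enabled until some $t'$ with $\pre{t'}=\pre t$ fires, and swaps can move this firing back to the point where $t$ was enabled. A finite or infinite firing sequence is \emph{fair} if such a $t'$ always fires eventually. Finitely many swaps preserve fairness.

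\subsection{Event Structures and Branching Cells}
The \emph{unfolding} of $N$~\cite{NPW,Eng} starts with one condition for each initial token. For each $t$ and each set of pairwise concurrent conditions that represents $\pre t$, it has one event labelled $t$, with fresh output conditions for $t^\bullet$. The events form a labelled prime event structure $E$, with causality $\le$ and conflict $\#$. Two events are \emph{concurrent} if they are neither comparable nor in conflict. We put $\down e=\{e'\mid e'\le e\}$. A conflict $e\#e'$ is \emph{immediate}, written $e\#_0e'$, if it is the only one between $\down e$ and $\down{e'}$. Every conflict is inherited from an immediate one.

A \emph{prefix} is a downward closed set of events, and a \emph{configuration} is a conflict-free prefix. The \emph{future} $E^v$ of a configuration $v$ consists of the events outside $v$ that are in conflict with no event of $v$. A finite configuration $v$ leads to a marking $m(v)$. An event \emph{touches} the places in the preset and postset of its label, and $\dom C$ is the set of places touched by the events of $C$. For safe nets we use two standard facts.
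\begin{itemize}
\item[(S1)] $E^v$ is isomorphic to the event structure of $N$ marked with $m(v)$. An event of $E^v$ is determined by its label and its strict causes. Hence $E^v$ has finitely many minimal events, and isomorphisms between prefixes of futures are unique.
\item[(S2)] Concurrent events touch disjoint sets of places.
\end{itemize}

A \emph{stopping prefix} is a prefix closed under $\#_0$. For finite $v$, let $\K(v)$ be the set of minimal nonempty stopping prefixes of $E^v$, the \emph{branching cells} at $v$. A \emph{valid decomposition} is a sequence $\theta_1,\dots,\theta_n$ in which each $\theta_i$ is a maximal configuration of a finite member of $\K(\theta_1\cup\dots\cup\theta_{i-1})$. The net is \emph{locally finite} if every event lies in a finite stopping prefix of $E$. In that case the unions of valid decompositions are AB's finite recursively stopped configurations~\cite{AB06}. The next facts are elementary and essentially due to AB.

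\begin{lem}\label{lem:basic}
Let $N$ be safe, $v$ a finite configuration and $C$ a stopping prefix of $E^v$.
\begin{enumerate}
\item If a configuration $x$ of $E^v$ is disjoint from $C$, its events are concurrent with those of $C$. Disjoint stopping prefixes have disjoint domains.
\item If $x$ is a finite configuration of $E^v$, then $C\cap E^{v\cup x}$ is a stopping prefix of $E^{v\cup x}$.
\item If $\omega$ is a maximal configuration of a prefix containing $C$, then $\omega\cap C$ is maximal in $C$.
\item The labelled structure $C$ determines $m(v)\cap\dom C$.
\item The members of $\K(v)$ are pairwise disjoint, and $C$ contains one unless it is empty. Moreover:
\begin{itemize}
\item[(K1)] if $D\in\K(v)$ is disjoint from a finite configuration $x$ of $E^v$, then $D\in\K(v\cup x)$;
\item[(K2)] if $\emptyset\ne Z\subseteq E^v$ and the events of $Z$ are concurrent with all events of $E^v\setminus Z$, then $Z$ contains a member of $\K(v)$.
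\end{itemize}
\end{enumerate}
\end{lem}

\subsection{From Bounded Nets to Safe Nets}
Best and Wimmel~\cite{BW} turn a bounded net into a safe net with the same pomsets. Branching cells also depend on conflicts, so we need to preserve the whole unfolding. The proof lets the tokens share a finite pool of names, much as credit is shared in termination detection~\cite{Mat}.

\begin{prop}\label{prop:safe}
From a bounded net $N$ one can compute a safe net $N'$, and a map from its places and transitions to those of $N$, that induces an isomorphism of unfoldings.
\end{prop}

We replace $N$ by $N'$. \emph{From now on the input net $N$ is safe}, unless stated otherwise.

\subsection{Traces and Asynchronous Mappings}
Let each letter $a$ of a finite alphabet have a nonempty domain $\dom a\subseteq P$. The \emph{trace} of a word is the labelled partial order on its positions, called \emph{nodes}, generated by the pairs $i<j$ whose letters have intersecting domains. A \emph{$p$-node} is a node whose domain contains $p$; we also say that it touches $p$. The $p$-nodes form a chain. We identify a prefix $u$ of a trace $w$, and the remainder $w\setminus u$, with the traces they induce. We put $\past n=\down n\setminus\{n\}$. We write $\partial_Xw$ for the least prefix containing all nodes with letters in $X$, and $\partial_pw$ for the least prefix containing all $p$-nodes.

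A property of traces is \emph{regular} if the words whose trace has it form a regular language. We use Zielonka's theorem in the following form.

\begin{thm}[Cori, M\'etivier and Zielonka~\cite{CMZ}; see also~\cite{DM}]\label{thm:cmz}
Given finitely many regular properties, one can construct a map $\sigma$ from traces to a finite set such that $\sigma(w)$ determines which of them $w$ has, and:
\begin{itemize}
\item[(Z1)] $\sigma(\partial_{X\cup Y}w)$ can be computed from $X$, $Y$, $\sigma(\partial_Xw)$ and $\sigma(\partial_Yw)$;
\item[(Z2)] for each node $n$, $\sigma(\down n)$ can be computed from the letter of $n$ and $\sigma(\past n)$.
\end{itemize}
\end{thm}

\section{Branching Cells Without Local Finiteness}\label{sec:cells}

We first specify the behaviour that the target net must have. On finite branching cells it is AB's.

\begin{defi}[Cells and transactions]
A \emph{cell} at a finite configuration $v$ is a pair $(C,R)$, where $C$ is a nonempty stopping prefix of $E^v$ and $R\subseteq\min C$ is disjoint from some maximal configuration of $C$. The events of $R$ are \emph{refused}. Each maximal configuration $\omega$ of $C$ disjoint from $R$ gives a \emph{transaction}: this is $\omega$ if $C$ is finite, and $\omega\cap\min C$ if $C$ is infinite.
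\end{defi}

A cell has finitely many transactions, and each is a finite nonempty configuration.

\begin{defi}[States and moves]\label{def:moves}
A \emph{state} $(v,L)$ consists of a finite configuration $v$ and a set $L$ of pairwise disjoint cells at $v$, each with some refused event. These cells are \emph{open}. The \emph{active} cells are the open ones, and the cells $(C,\emptyset)$ such that $C\in\K(v)$ is disjoint from all open cells.

A \emph{move} consists of an active cell $(C,R)$ and one of its transactions $\theta$. It replaces $v$ by $v'=v\cup\theta$ and removes $(C,R)$ from $L$. If $R'=(\min C)\cap E^{v'}$ is nonempty, it also \emph{opens} the cell $(C',R')$, where $C'$ is the least stopping prefix of $E^{v'}$ containing $R'$. A \emph{run} is a finite or infinite sequence of moves from $(\emptyset,\emptyset)$.
\end{defi}

The \emph{type} $c$ of a cell, and the type $a$ of a move, are their isomorphism classes as labelled structures. Both have the domain $\dom C$ of the cell.

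\begin{lem}\label{lem:moves}\leavevmode
\begin{enumerate}
\item A move leads to a state, and $C'\subseteq C$.
\item Distinct active cells have disjoint domains. A move of one leaves the other active, and their moves commute.
\item Runs use finitely many types. The type of a move determines the marking it leaves on its domain, and the type of the cell it opens, if any.
\item The sequences of transactions of the finite runs that fire only finite cells are exactly the valid decompositions. If $N$ is locally finite, every run fires only finite cells.
\end{enumerate}
\end{lem}

\begin{exa}
At the start of a round of $N_1$, the active cells are $\{\s a,\s d\}$ and $\{\s e,\s f\}$. After $\s d$ or $\s f$ the cell $\{\s b\}$ is active, and after $\s a$ and $\s e$ the cell $\{\s b,\s c\}$ is.

The whole event structure of $N_3$, a problem case singled out in~\cite{GB}, is one infinite branching cell. Its transactions are $\{\s c\}$, $\{\s a,\s b\}$, $\{\s a\}$ and $\{\s b\}$. The transaction $\{\s a\}$ refuses $\s b$ and opens a cell with transactions $\{\s a\}$ and $\{\s c\}$.
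\end{exa}

\begin{defi}[Implementation]\label{def:impl}
Let each transition of a net $U$ be either \emph{silent} or labelled with a type of move. A finite firing sequence is \emph{settled} if no silent transition is enabled after it. The net $U$ \emph{implements} $N$ if, for each finite firing sequence $\alpha$:
\begin{itemize}
\item[(I1)] The labels of $\alpha$ are the types of the moves of a run. (This run is unique.)
\item[(I2)] Two distinct transitions enabled after $\alpha$ have equal presets if they stand for moves of the same cell, and disjoint presets otherwise. If some move of a cell is enabled, then each of its moves is represented by exactly one enabled transition.
\item[(I3)] No infinite sequence of silent firings follows $\alpha$. If $\alpha$ is settled, then all moves of all active cells are enabled.
\end{itemize}
\end{defi}

An implementation is confusion-free by (I2). By (I3) it can perform every run, and it never makes an active cell wait for another move.

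\section{From Petri Nets to Confusion-Free Nets}\label{sec:compile}

Let $\Sigma$ be the finite alphabet of the types of moves used in runs. A trace over $\Sigma$ is \emph{legal} if it is the trace of a finite run. We regard each place $p$ of $N$ as an agent that knows $\partial_pw$. The agent must find out which cell with $p$ in its domain becomes active, although this depends on nodes outside $\partial_pw$.

\subsection{Guards and Signals}
For a trace $u$, let $\ell(u)$ be the partial map that sends $p$ to the letter of the last $p$-node. Let $m_u$ contain $p$ if the move $\ell(u)(p)$ leaves $p$ marked, or if $\ell(u)(p)$ is undefined and $p\in m_0$. Say that $p$ is \emph{reserved for} $c$ at $u$ if $\ell(u)(p)$ opens a cell of type $c$ and $p\in\dom c$.

\begin{defi}[Guards]
A cell type $c$ with refused events \emph{holds} at $u$ if all places of $\dom c$ are reserved for $c$. A cell type $c$ without refused events \emph{holds} at $u$ if no place of $\dom c$ is reserved, and $c$ is the type of a member of $\K(v)$ for some $v$ with $m(v)=m_u$.
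\end{defi}

Whether $c$ holds at $u$ depends only on $\ell(u)$. A prefix of a legal trace need not be legal, but its guards can still be trusted.

\begin{lem}\label{lem:guard}
Let $w$ be the trace of a finite run.
\begin{enumerate}
\item The type $c$ holds at $w$ iff a cell of type $c$ is active after the run.
\item If $p\in\dom c$ and $c$ holds at a prefix $u$ with $\partial_pw\subseteq u\subseteq w$, then $c$ holds at $w$.
\end{enumerate}
\end{lem}

The \emph{shape} of a trace $x$ consists of its set of letters and the map $\ell(x)$. Its domain is the union of the domains of those letters. A shape is \emph{connected} if its set of letters is nonempty and cannot be split into two nonempty parts with disjoint domains. Let $\tau$ be a connected shape with $p\notin\dom\tau$. The \emph{signal} $(p,\tau)$ is \emph{on} in $w$ if $w\setminus\partial_pw$ has a prefix of shape $\tau$.

For $p\in\dom c$ and a given value of $\ell(\partial_pw)$, put
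\[
\varphi_{p,c}=\bigvee\ (p,\tau_1)\wedge\dots\wedge(p,\tau_k).
\]
The disjunction ranges over the sets $\{\tau_1,\dots,\tau_k\}$, $k\ge0$, of connected shapes with pairwise disjoint domains avoiding $p$, such that $c$ holds when $\ell(\partial_pw)$ is overwritten by the maps of $\tau_1,\dots,\tau_k$.

\begin{lem}\label{lem:formula}
If $w$ is legal, then $c$ holds at $w$ iff the signals that are on in $w$ satisfy $\varphi_{p,c}$.
\end{lem}

\subsection{Witnesses}
The \emph{$p$-views} of $w$ are $\emptyset$ and the sets $\down n$ for the $p$-nodes $n$. We call $n$ the \emph{top} of $\down n$. The $p$-views form a chain ending in $\partial_pw$. Let $\emptyset\neq A\subseteq P\setminus\{p\}$. A $p$-view is \emph{$A$-fresh} if it is empty, or if it contains a node that touches $A$ and is not in the preceding $p$-view. The largest $A$-fresh $p$-view is the \emph{$(p,A)$-base} of $w$. It is the last view at which $p$ learned something about $A$.

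\begin{defi}[Witnesses]
Let $\tau$ be a connected shape with domain $A\not\ni p$. A trace $u$ is a \emph{$(p,\tau)$-witness} if its \emph{view} $v=\partial_pu$ is $A$-fresh, its \emph{body} $x=u\setminus v$ has shape $\tau$, and no proper prefix of $x$ has shape $\tau$. Its \emph{roles} are the places of $A$, and also $p$ if $v\ne\emptyset$. For a role $q$, its \emph{$q$-anchor} is the last $q$-node of $u$.
\end{defi}

We regard $p$ and $\tau$ as part of the witness. A witness is the downward closure of its anchors. A witness \emph{in} $w$ is one that is a prefix of $w$.

\begin{lem}\label{lem:witness}
A trace $w$ contains at most one $(p,\tau)$-witness with a given view. The signal $(p,\tau)$ is on in $w$ iff $w$ contains a $(p,\tau)$-witness whose view is the $(p,\dom\tau)$-base of $w$.
\end{lem}

A witness $u$ is \emph{pending} at a trace $y$ if $u$ and $y$ are prefixes of a common trace and $u\not\subseteq y$. A node of $y$ is \emph{live} in $y$ if it is an anchor of a witness pending at $y$, or the top of a base of $y$. The next lemma is the reason why a finite net suffices.

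\begin{lem}[Few nodes are live]\label{lem:live}
There is a number $K$, computable from $\Sigma$, such that every trace has fewer than $K$ live nodes.
\end{lem}

\subsection{Slots}
A \emph{slot} is a letter of $\Gamma=\Sigma\times\{1,\dots,K\}$, with $\dom(a,i)=\dom a$. The notions above apply to traces over $\Gamma$ by ignoring indices. Such a trace is \emph{well numbered} if each node $n$, with letter $a\in\Sigma$, has the least index $i$ such that $(a,i)$ does not occur in $\past n$ or its last occurrence there is not live in $\past n$. By Lemma~\ref{lem:live}, every trace over $\Sigma$ has exactly one such numbering.

The \emph{pattern} $\pi$ of a witness consists of $p$, $\tau$ and the slots $\pi(q)$ of its $q$-anchors. We put $\pi(p)=\bot$ if the view is empty. Likewise, the slot of a base is the slot of its top, or $\bot$.

\begin{lem}[Slots can be reused]\label{lem:slots}
Let $w$ be well numbered.
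\begin{enumerate}
\item If $n$ is an anchor of a witness $u$ in $w$, and $n'>n$ has the same slot, then $u\subseteq\past{n'}$.
\item Distinct witnesses in $w$ with the same pattern have distinct $q$-anchors for every role $q$.
\item The top of a base of $w$ is the last node with its slot.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:regular}
The following data about a trace $y$ over $\Gamma$ are given by finitely many regular properties:
\begin{enumerate}
\item the map $\ell(y)$ and the slots of all bases;
\item for each slot, whether it occurs and whether its last node is live;
\item for each pattern $\pi$, whether $y$ is a witness with pattern $\pi$;
\item for each pattern $\pi$ and role $q$, whether the last node with slot $\pi(q)$ is the $q$-anchor of a witness in $y$ with pattern $\pi$.
\end{enumerate}
\end{lem}

We fix a map $\sigma$ for these properties as in Theorem~\ref{thm:cmz}, and let $\delta$ range over its values.

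\subsection{The Encoding}
The net has the following places, together with those of the gadgets below.
\[
\begin{array}{ll}
\s{ready}(p,\delta,c)&\text{$p$ has a view of value $\delta$ and knows that $c$ is active;}\\
\s{pend}(a,\delta)&\text{a move $a$, with strict past of value $\delta$, awaits its slot;}\\
\s{val}(s,\delta)&\text{the node in slot $s$ has value $\delta$;}\\
\s{in}(\pi,q,\delta)&\text{the node in slot $\pi(q)$ is offered as a $q$-anchor;}\\
\s{ack}(\pi,q)&\text{this offer has been taken;}\\
\s{box}(p,s,\tau)&\text{a $(p,\tau)$-witness was found for the view in slot $s\in\Gamma\cup\{\bot\}$.}
\end{array}
\]

The \emph{gadget} $W(p,\delta)$ is built from a circuit for the formulas $\varphi_{p,c}$, where $\delta$ is read as $\sigma(\partial_pw)$. The circuit has an input gate for each signal $(p,\tau)$, an AND gate for each disjunct, and a chain of binary OR gates for each formula. Formulas without disjuncts are omitted. Each gate $g$ is a transition with a private input place $\s{arm}_g$ and a private output place $\s{done}_g$. It also puts a token in the place at the end of each of its outgoing wires.
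\begin{itemize}
\item The input gate $(p,\tau)$ consumes from $\s{box}(p,s,\tau)$, where $s$ is the slot of the $(p,\dom\tau)$-base.
\item An AND gate has one input place for each incoming wire.
\item An OR gate has one input place, shared by its two incoming wires.
\item The gate that computes $\varphi_{p,c}$ also marks a place $\s{out}_c$.
\end{itemize}
There are further places $\s{wait}$ and $\s{flush}_c$, and for each formula two transitions:
\begin{align*}
\s{pick}_c&:\ \s{wait},\ \s{out}_c\ \to\ \s{flush}_c,\ \text{the boxes of all input gates};\\
\s{end}_c&:\ \s{flush}_c,\ \text{all }\s{done}_g,\ \text{all shared OR places},\ \text{all }\s{out}_{c'}\text{ with }c'\ne c\ \to\ \s{ready}(p,\delta,c).
\end{align*}
Apart from boxes and $\s{ready}$ places, the places of a gadget are private to it. To \emph{start} a gadget is to mark $\s{wait}$ and all places $\s{arm}_g$.

\begin{defi}[The net $\U(N)$]\label{def:net}
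The net $\U(N)$ consists of all gadgets and the following transitions.
\begin{description}
\item[Moves] For each cell type $c$, each type $a$ of a move of $c$, and each tuple $(\delta_p)_{p\in\dom c}$, a transition labelled $a$:
\[
\{\s{ready}(p,\delta_p,c)\mid p\in\dom c\}\ \to\ \s{pend}(a,\delta).
\]
Here $\delta$ is the value that (Z1) gives to the union of the views.

\item[Commits] One transition for each $a$, $\delta$ and $\delta_0$. Read $\delta$ as $\sigma(\past n)$ for a node $n$ with letter $a$. This determines the slot $s$ of $n$ and, by (Z2), the value $\delta'=\sigma(\down n)$.

The transition consumes $\s{pend}(a,\delta)$ and $\s{val}(s,\delta_0)$. If $s$ occurs in $\past n$, it consumes one more token for each pattern $\pi$ and role $q$ with $\pi(q)=s$. This token is in $\s{ack}(\pi,q)$ if property (4) of Lemma~\ref{lem:regular} holds of $\past n$, and in $\s{in}(\pi,q,\delta_0)$ otherwise. Whenever it consumes $\s{ack}(\pi,p)$ for a pattern $\pi$ of $(p,\tau)$-witnesses, it also consumes $\s{box}(p,s,\tau)$.

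It marks $\s{val}(s,\delta')$ and every $\s{in}(\pi,q,\delta')$ with $\pi(q)=s$. It starts $W(p,\delta')$ for each $p\in\dom a$.

\item[Detectors] For each pattern $\pi$ of $(p,\tau)$-witnesses and each tuple $(\delta_q)$ indexed by its roles, combine the $\delta_q$ by (Z1), reading $\delta_q$ as $\sigma(\partial_{\{\pi(q)\}}w)$. If the result is the value of a witness with pattern $\pi$, there is a transition
\[
\{\s{in}(\pi,q,\delta_q)\}_q\ \to\ \{\s{ack}(\pi,q)\}_q,\ \s{box}(p,\pi(p),\tau).
\]
\end{description}
Initially, all places $\s{val}(s,\sigma(\emptyset))$ are marked and all gadgets $W(p,\sigma(\emptyset))$ are started. All transitions except the moves are silent.
\end{defi}

\begin{thm}[Implementation]\label{thm:impl}
The net $\U(N)$ is finite and $2$-bounded, and it implements $N$. In particular, it is confusion-free.
\end{thm}

With Lemma~\ref{lem:moves}(4) and Proposition~\ref{prop:safe}, this gives BMM's theorem for all bounded nets.

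\begin{cor}[Correspondence]\label{cor:corr}
Let $N$ be a bounded net. A sequence $\theta_1,\dots,\theta_n$ is a valid decomposition iff it is the sequence of transactions of a firing sequence of $\U(N)$ that fires only finite cells. If $N$ is locally finite, every firing sequence fires only finite cells.
\end{cor}

\section{Concurrency of the Compiled Net}\label{sec:conc}

The \emph{process} of a run, or of a firing sequence of $\U(N)$, is its set of moves. As with BMM's persistent tokens, two tokens in one place of $\U(N)$ are not told apart. The causes of a move are therefore described, as in~\cite{BMM}, by a formula with conjunctions and disjunctions.

\begin{thm}[Complete Concurrency]\label{thm:conc}\leavevmode
\begin{enumerate}
\item Two runs have the same process iff they execute the same configuration of $E$.
\item Two settled firing sequences of $\U(N)$ have the same process iff they differ by swaps.
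\item For each move $\mu$ of a finite process $\Pi$ there is a negation-free formula $\Phi(\mu)$ over $\Pi$ with the following property. A sequence of distinct moves of $\Pi$ is a run iff the formula of each move is satisfied by the set of moves before it.
\end{enumerate}
\end{thm}

\section{Probabilistic Nets}\label{sec:prob}

Give each cell type a probability distribution on its transactions, with positive values. Write $\mathcal P(\mu)$ for the resulting probability of a move. By (I2), this settles every conflict of $\U(N)$. An \emph{oracle} $X$ selects a transaction for each of the countably many cells that are active in some run. We draw these selections independently. A run or firing sequence \emph{obeys} $X$ if it makes only selected moves.

\begin{thm}\label{thm:prob}\leavevmode
\begin{enumerate}
\item All fair firing sequences of $\U(N)$ that obey $X$ have the same process $\Pi(X)$, and so execute the same configuration $\omega(X)$. Every finite process $\Pi$ satisfies
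\[
\Pr[\Pi\subseteq\Pi(X)]=\prod_{\mu\in\Pi}\mathcal P(\mu).
\]
\item Almost surely $\omega(X)$ is a maximal configuration of $E$. Every finite configuration of $E$ is contained in $\omega(X)$ with positive probability.
\item If $N$ is locally finite, the configurations $\omega(X)$ are exactly the maximal ones. For finite recursively stopped $v$, the probability of $v\subseteq\omega(X)$ is AB's product over the branching cells of $v$.
\end{enumerate}
\end{thm}

Part (2) is the counterpart, for our nets, of the probabilistic fairness theorem of~\cite{AB09}. We give a direct proof.

\begin{exa}
In $N_2$, the transition $\s b$ waits until the loop on $\s a$ has ended. The run that loops forever misses $\s b$ and is not maximal, but it has probability $0$. In $N_3$, the same holds for the run that refuses $\s b$ and never chooses $\s c$.
\end{exa}

\section{Sharpness and Effectiveness}\label{sec:sharp}

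BMM's targets are $1$-$\infty$-safe nets with persistence. A regular place holds at most one token, and a persistent place stays marked once it is marked. Definition~\ref{def:impl} applies to such nets, with presets compared on regular places only. As suggested in~\cite{BMM}, a transition attached only to persistent places is given a marked regular input place, so that it fires at most once.

\begin{thm}[Sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item The safe, locally finite net $N_1$ is implemented by no finite $1$-$\infty$-safe net with persistence, and hence by no finite safe net.
\item No finite confusion-free net, with transitions labelled by words over the transitions of $N_2$, has fair firing sequences that execute exactly the maximal configurations of $N_2$.
\item No finite net whose transitions stand for whole transactions yields all valid decompositions of the unbounded net $N_4$.
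\end{enumerate}
\end{thm}

Each round of $N_1$ starts with no tokens left over. So the regularity condition of~\cite{BMM} does not suffice for BMM's class of targets, while it is unnecessary for $2$-bounded targets. Part (2) reflects the fact that the space of maximal configurations need not be compact, a phenomenon studied in~\cite{Abb}.

\begin{thm}[Effectiveness]\label{thm:eff}\leavevmode
\begin{enumerate}
\item $\U(N)$ can be computed from any bounded, locally finite net $N$.
\item It is undecidable whether an initially enabled transition of a safe net belongs to a member of $\K(\emptyset)$. Hence no algorithm computes, for every safe net, an implementation together with the transitions that each of its labels executes.
\item From any bounded net $N$ and any number $k$ one can compute a finite, $2$-bounded, confusion-free net that satisfies Theorem~\ref{thm:conc} and Theorem~\ref{thm:prob}(1)--(2). It performs every valid decomposition whose cells have at most $k$ events.
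\end{enumerate}
\end{thm}

\section{Conclusion and Future Work}

Concurrency and probability coexist, in the sense of~\cite{BMM}, in every bounded Petri net. AB's decomposition is defined on an infinite event structure and is not even computable in general. Yet it is always carried out by one finite ordinary net with at most two tokens in each place.

Two features of BMM's construction are not retained. Our encoding uses the reachable markings of the whole net, so it is not compositional. It is also very large, and we have not tried to bound its size well. It would be useful to find classes of cyclic nets with small, compositional implementations. For unbounded nets, Theorem~\ref{thm:sharp}(3) excludes atomic transactions only, and we do not know what is possible when a transaction may be spread over many firings.

\appendix

\section{Proofs of results in Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
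(1) Both $x$ and $C$ are prefixes, so no event of one is below an event of the other. A conflict between them would be inherited from some $e\#_0f$ with $e\in x$ and $f\in C$, which forces $e\in C$. For the second claim, take $x=\down e$ for an event $e$ of the other prefix and use (S2).

(2) The events of $x$ are in conflict with no event of $x\cup E^{v\cup x}$. So immediate conflict in $E^{v\cup x}$ is the restriction of immediate conflict in $E^v$.

(3) Let $e\in C\setminus\omega$. By maximality there are $e'\le e$ and $f\in\omega$ with $e'\#_0f$. Then $f\in\omega\cap C$ and $f\#e$.

(4) Let $e$ be minimal among the events of $C$ that touch $p$. Its strict causes do not change $p$. If $e$ consumes from $p$, then $p\in m(v)$. Otherwise $e$ only produces in $p$, and $p\notin m(v)$ by safety.

(5) Stopping prefixes are closed under intersection, which gives disjointness. A nonempty stopping prefix contains the least stopping prefix of some minimal event. There are finitely many of the latter, and any of them that is minimal under inclusion is in $\K(v)$. In (K1), $D$ is a stopping prefix of $E^{v\cup x}$ by (1) and (2). It is still minimal, because the stopping prefixes inside $D$ depend only on the structure of $D$. In (K2), $Z$ is a nonempty stopping prefix.
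\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:safe}]
Let $B\ge2$ bound the total number of tokens in a reachable marking. Give the initial conditions of the unfolding pairwise disjoint sets of $B^{2B+1}$ \emph{names}. Each event $e$ pools the names of its input conditions; let $h(e)$ be their number. It divides them among its outputs as evenly as possible, by a fixed rule that depends only on its label and on the pool. It has at most $B$ outputs, so each receives at least $\lfloor h(e)/B\rfloor$ names. The conditions marked after a finite configuration partition the names.

We claim that $h(f)\ge B$ for every event $f$. Suppose not, and fix $j\in\{0,\dots,B\}$. The minimal events of $\down f$ have $h\ge B^{2B+1}$. So there is an event $e$ that is maximal in $\down f$ subject to $h(e)\ge B^{2j+1}$. Since $e\ne f$, an output of $e$ is consumed by some $e'\in\down f$. Then $\lfloor h(e)/B\rfloor\le h(e')<B^{2j+1}$, whence $h(e)<B^{2j+2}$.

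After $\down f$, the names pooled by $e$ lie in at most $B$ conditions. Each is produced by an event $\ge e$, and so has fewer than $B^{2j+2}$ names. One of them therefore has a number of names in $[B^{2j},B^{2j+2})$. These $B+1$ intervals are disjoint, so $m(\down f)$ has more than $B$ tokens. This contradiction proves the claim. In particular, every condition has at least one name.

The places of $N'$ are the pairs $(p,S)$ with $S$ a nonempty set of names. There is a transition for each $t\in T$ and each family $(S_p)_{p\in\pre t}$ of disjoint nonempty sets with at least $B$ names in all. Its outputs are given by the fixed rule. The initial marking is given by the initial conditions. At every reachable marking the tokens carry disjoint nonempty sets, so $N'$ is safe. By the claim, each step in the inductive construction of the unfolding of $N$ is matched by exactly one step for $N'$. The converse follows by forgetting names.
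\end{proof}

\section{Proofs of results in Section~\ref{sec:cells}}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
(1) Let $\theta$ come from the maximal configuration $\omega$ of $C$. If $C$ is finite, then $C\cap E^{v'}=\emptyset$ and no cell is opened. Otherwise $D=C\cap E^{v'}$ is a stopping prefix that contains $R'$, so $C'\subseteq D$. The set $\omega\setminus\theta$ is a maximal configuration of $D$ and is disjoint from $R'$. By Lemma~\ref{lem:basic}(3), its intersection with $C'$ is maximal in $C'$. So $(C',R')$ is a cell when $R'\neq\emptyset$. The other open cells are disjoint from $C$, and remain cells by Lemma~\ref{lem:basic}(1)--(2).

(2) Active cells are pairwise disjoint, so their domains are disjoint. Another active cell stays active by (1) and (K1). The cell $(C',R')$ is computed inside $C$, so it does not depend on the order of the two moves.

(3) By (S1), the types of the members of $\K(v)$ depend only on $m(v)$. The type of $(C',R')$ depends only on $m(v')$ and the labels of $R'$. The second claim follows from Lemma~\ref{lem:basic}(4) and from the fact that $(C',R')$ is computed inside $C$.

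(4) While only finite cells fire, no cell is open, and Definition~\ref{def:moves} is the definition of a valid decomposition. If $N$ is locally finite, every event of every future lies in a finite stopping prefix, by Lemma~\ref{lem:basic}(2). So all members of $\K(v)$ are finite.
\end{proof}

\section{Proofs of results in Section~\ref{sec:compile}}

\begin{proof}[Proof of Lemma~\ref{lem:guard}]
(1) By induction on the run, using Lemma~\ref{lem:moves}, the set $m_w$ is the current marking. Also, $p$ is reserved for $c$ iff it is in the domain of an open cell of type $c$. A member of $\K(v)$ is disjoint from an open cell iff their domains are disjoint. The claim follows.

(2) We need two observations.

(a) \emph{Distinct types that hold at the same trace have disjoint domains.} A place is reserved for at most one type, and distinct members of $\K(v)$ have disjoint domains.

(b) \emph{Let $u_1\subseteq u_2$ be prefixes of $w$. If $c$ holds at $u_1$ and no node of $u_2\setminus u_1$ touches $\dom c$, then $c$ holds at $u_2$.} The reservations on $\dom c$ do not change, which settles the case where $c$ has refused events. For the other case, note that transactions of moves with disjoint domains commute as firing sequences of $N$. So every linearisation of $w$ gives a firing sequence of $N$, and $m_{u_i}$ is the marking after $u_i$. The firings from $m_{u_1}$ to $m_{u_2}$ do not touch $\dom c$, so they form a configuration disjoint from the cell. Now apply (K1).

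Suppose that some node of $w\setminus u$ touches $\dom c$, and let $n$ be the first such node in the run. Let $c'$ be the type of its cell, and $w'$ the set of nodes before $n$ in the run. By (b), $c$ holds at $u\cup w'$. By (1), $c'$ holds at $w'$. The nodes of $u\setminus w'$ come after $n$ in the run but are not above $n$, because $n\notin u$. So they do not touch $\dom c'$, and $c'$ also holds at $u\cup w'$. By (a), $c'=c$. Then $n$ is a $p$-node outside $u$, which contradicts $\partial_pw\subseteq u$. So there is no such node, and (b) applies to $u\subseteq w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Suppose that $c$ holds at $w$. Split $w\setminus\partial_pw$ into its connected components. They are prefixes of it with disjoint domains avoiding $p$, and their shapes form a true disjunct. Conversely, a true disjunct gives prefixes $x_1,\dots,x_k$ of $w\setminus\partial_pw$ with disjoint domains, such that $c$ holds at $\partial_pw\cup x_1\cup\dots\cup x_k$. Apply Lemma~\ref{lem:guard}(2).
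\end{proof}

\begin{lem}[Aux.]\label{lem:meet}
If two prefixes of a trace have the same shape, their intersection has that shape. The shape of a concatenation is determined by the shapes of its factors.
\end{lem}

\begin{proof}
Each prefix contains an initial segment of the chain of $q$-nodes, and the intersection contains the shorter segment. The same holds for the chain of nodes with a given letter. The second claim is clear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Uniqueness follows from Lemma~\ref{lem:meet} and the minimality of bodies. Let $A=\dom\tau$ and let $v$ be the $(p,A)$-base. No node of $\partial_pw\setminus v$ touches $A$, whereas the immediate predecessors of a node with domain inside $A$ all touch $A$. So $w\setminus v$ and $w\setminus\partial_pw$ have the same prefixes with domain $A$. If $w\setminus v$ has a prefix of shape $\tau$, it has a least one $x$, and $v\cup x$ is a witness with view $v$. Conversely, the body of such a witness is a prefix of $w\setminus v$ of shape $\tau$.
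\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:live}]
A trace $y$ has at most $|P|2^{|P|}$ bases. An anchor of $u$ that lies in $y$ is the last $q$-node of $u\cap y$ for some $q$. So it suffices to fix $p$ and $\tau$, with $A=\dom\tau$, and to bound the number of sets $u\cap y$ for pending $(p,\tau)$-witnesses $u$. Write $v$ for the view of $u$ and $x$ for its body. Different witnesses may lie in different extensions of $y$.

\smallskip\emph{Step 1: views not contained in $y$.}
Let $B$ be the domain of $v\setminus y$. A node of $y$ that touches $B$ is comparable with a node of $v\setminus y$. As $y$ is a prefix, it lies below that node, and so in $v$. Conversely, follow a chain of immediate successors from a node of $v\cap y$ to the top of $v$, which is outside $y$. The last node of the chain in $y$ touches $B$. So $v\cap y=\bigcup_{q\in B}\partial_qy$, and there are at most $2^{|P|}$ such sets.

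\smallskip\emph{Step 2: views contained in $y$.}
These form a chain $v_1\subsetneq v_2\subsetneq\cdots$ of $p$-views of $y$. Let $x_i$ be the body of a pending witness with view $v_i$. Call a node \emph{foreign} if its domain is not contained in $A$. For $i<j$, let
\[
B_{ij}=\{q\in A\mid \text{$n\le h$ for some foreign $n\in v_j\setminus v_i$ and some $q$-node $h\in v_j$}\}.
\]
Such an $n$ is in neither $v_i$ nor $x_i$, so $h\notin v_i\cup x_i$. Every $q$-node of $x_i$ is comparable with $h$, and hence below it. Thus
\begin{equation}\label{eq:star}
q\in B_{ij}\quad\Longrightarrow\quad\text{every $q$-node of $x_i$ lies in $v_j$.}
\end{equation}
Since $x_i\not\subseteq y$, it follows that $B_{ij}\ne A$.

Also $B_{ij}\ne\emptyset$. As $v_j$ is $A$-fresh, some node of $v_j\setminus v_i$ touches $A$; let $n$ be a maximal one. If $n$ were not foreign, it would not be the top of $v_j$, and an immediate successor of $n$ in $v_j$ would touch $A$. So $n$ is foreign, and the places of $A$ that it touches are in $B_{ij}$.

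Suppose that $B_{ij}=B_{jk}=B_{ik}=B$ for some $i<j<k$. The body $x_j$ is connected and has domain $A$. So it has a node $g$ that touches some $q\in B$ and some $q'\in A\setminus B$. By~\eqref{eq:star} for the pair $j<k$, we have $g\in v_k$. Let $n\le h$ show that $q\in B_{ij}$. Both $g$ and $h$ are $q$-nodes and $g\notin v_j$, so $n\le h<g$. Hence $q'\in B_{ik}=B$, a contradiction.

So the colouring of pairs by $B_{ij}$ has no monochromatic triangle. The chain is therefore shorter than the Ramsey number for triangles with $2^{|P|}$ colours.

\smallskip\emph{Step 3: bodies.}
Steps 1 and 2 bound the number of sets $z=v\cap y$. We show that $x\cap y$ is determined by $z$, by its own shape, and by the domain $B$ of $x\setminus y$. Let two pending witnesses, with bodies $x$ and $x'$, agree on these data. Put $x_1=x\cap y$ and $x_1'=x'\cap y$. Both are prefixes of $y\setminus z$, so $x_1\cap x_1'$ has their common shape.

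A node of $y\setminus z$ that touches $B$ lies below a node of $x'\setminus y$, and hence in $x_1'$. So no node of $x_1\setminus x_1'$ touches $B$. This set is upward closed in $x_1$, and none of its nodes has an immediate successor in $x\setminus y$. Removing it from $x$ therefore leaves a prefix $(x_1\cap x_1')\cup(x\setminus y)$ of $x$. By Lemma~\ref{lem:meet}, this prefix has shape $\tau$. Minimality of $x$ gives $x_1\subseteq x_1'$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
(1) We may assume that $n'$ is the next node after $n$ with that slot. Then $n$ is not live in $\past{n'}$, so $u$ is not pending at $\past{n'}$.

(2) By Lemma~\ref{lem:witness} the witnesses $u$ and $u'$ have different views. So their $p$-anchors exist and differ, say $n<n'$. By (1), $u$ is contained in the view of $u'$. The anchors of $u'$ for the roles in $A$ lie in its body, and hence outside $u$.

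(3) Let $n$ be the top of a base, and suppose that $n'$ is the next node with its slot. Then $\down n$ is also a base of $\past{n'}$, so $n$ is live there. This contradicts the numbering of $n'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
The order of a trace is definable in monadic second-order logic over any word that represents it. So are prefixes, views, bases, shapes, witnesses, anchors and patterns. Definable properties of words are effectively regular, by the B\"uchi--Elgot--Trakhtenbrot theorem~\cite{Tho}.

It remains to treat the property that the last node with slot $s$ is an anchor of a witness pending at $y$. This says that some word $yz$ has a definable property, where $z$ is written in a disjoint copy of the alphabet. So it is given by a right quotient of a regular language, which is effectively regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:impl}]
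Finiteness is clear. Consider a finite firing sequence. Let $w$ be the well-numbered trace of its labels, and $w_0$ the set of nodes whose commit has fired. The \emph{occupant} of a slot is the last node of $w_0$ with that slot. We prove the following invariants, for a set of \emph{detected} witnesses in $w_0$ that is initially empty and only grows.
\begin{itemize}
\item[(J1)] The labels form a run. The nodes of $w\setminus w_0$ are maximal in $w$. Each such node $n$, with letter $a$, has one token in $\s{pend}(a,\sigma(\past n))$, and there are no other $\s{pend}$ tokens.
\item[(J2)] If $p$ is touched by a node of $w\setminus w_0$, its gadgets and $\s{ready}$ places are empty. Otherwise, with $\delta=\sigma(\partial_pw)$, exactly one of the following holds: $W(p,\delta)$ was started when empty and has not ended, or one place $\s{ready}(p,\delta,c)$ has one token. The other gadgets and $\s{ready}$ places of $p$ are empty. If $\s{flush}_c$ or $\s{ready}(p,\delta,c)$ is marked, then $c$ is active.
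\item[(J3)] For each slot $s$ there is exactly one $\s{val}$ token, and it is in $\s{val}(s,\sigma(\partial_{\{s\}}w_0))$.
\item[(J4)] If $\pi(q)$ has no occupant, the places $\s{ack}(\pi,q)$ and $\s{in}(\pi,q,\cdot)$ are empty. If it has occupant $n$, they hold one token in all. This is in $\s{ack}(\pi,q)$ if $n$ is the $q$-anchor of a detected witness with pattern $\pi$, and in $\s{in}(\pi,q,\sigma(\down n))$ otherwise.
\item[(J5)] All anchors of an undetected witness in $w_0$ are occupants.
\item[(J6)] The place $\s{box}(p,s,\tau)$ holds $r+i-j$ tokens, with $r,i,j\in\{0,1\}$. Here $r=1$ iff some detected $(p,\tau)$-witness has the occupant of $s$ as its $p$-anchor (or has empty view, if $s=\bot$). The numbers $i$ and $j$ count the tokens put there and taken from there in the current execution of a gadget of $p$, if there is one.
\end{itemize}
They hold initially. We check each kind of transition.

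\smallskip\emph{Gadgets.}
While a gadget of $p$ is being executed, $\partial_pw$ does not change, so its signals stay on once they are on. Suppose an input gate fires while $\s{wait}$ is marked. Then $r=1$ for its box. By Lemma~\ref{lem:slots}(3), the view of the detected witness is the base, so the signal is on by Lemma~\ref{lem:witness}. Hence, if $\s{wait}$ and $\s{out}_c$ are both marked, then $c$ is active by Lemmas~\ref{lem:formula} and~\ref{lem:guard}(1). There is at most one such $c$, because active cells have disjoint domains.

After $\s{pick}_c$, each input gate that has not fired has a token in its box. All gates of the circuit are true when all inputs are true. So each gate fires exactly once, and each shared OR place is left with one token. Then $\s{end}_c$ is enabled and empties the gadget. At that moment $i=j$ for all boxes, so (J6) is preserved.

\smallskip\emph{Moves.}
By (J2), the cell of an enabled move is active, so the labels still form a run. No place of its domain is touched by a node of $w\setminus w_0$, so those nodes stay maximal. The strict past of the new node is the union of the views of its places, and (Z1) gives its value. The other active cells stay active.

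\smallskip\emph{Detectors.}
Suppose a detector for $\pi$ is enabled. By (J4) and (Z1), the downward closure $u$ of the occupants of the slots $\pi(q)$ is a witness with pattern $\pi$. The $q$-anchor of $u$ has slot $\pi(q)$ and is the last $q$-node of $u$, so it is the occupant. By (J4), $u$ is undetected. When the detector fires we declare $u$ detected. This preserves (J4). It preserves (J6) by the uniqueness in Lemma~\ref{lem:witness}.

Conversely, every undetected witness in $w_0$ enables a detector, by (J5), (J4) and Lemma~\ref{lem:slots}(2).

\smallskip\emph{Commits.}
Let $n\in w\setminus w_0$ have slot $s$. The occupant $n_0$ of $s$, if any, is the last node of $\past n$ with slot $s$. By Lemma~\ref{lem:slots}(1),
\begin{equation}\label{eq:known}
\text{every witness in $w$ that has $n_0$ as an anchor is contained in $\past n$.}
\end{equation}
So the commit of $n$ asks for $\s{ack}(\pi,q)$ exactly when $n_0$ is the $q$-anchor of a witness in $w_0$ with pattern $\pi$. That witness is unique by Lemma~\ref{lem:slots}(2). The boxes it asks for belong to places that $n$ touches, so they have $i=j=0$. By (J3), (J4) and (J6), exactly one commit for $n$ is enabled if all these witnesses are detected, and none otherwise.

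When it fires, it empties all $\s{val}$, $\s{in}$, $\s{ack}$ and $\s{box}$ places of $s$, and marks those required for the new occupant $n$. No undetected witness had $n_0$ as an anchor. A new witness contains the maximal node $n$. So by Lemma~\ref{lem:slots}(1), none of its anchors is followed by a node with the same slot. This gives (J5). Finally, $\partial_pw=\down n$ for each place $p$ that $n$ touches, which gives (J2).

\smallskip
The invariants give (I1). They also show that boxes and shared OR places hold at most two tokens, and all other places at most one.

\smallskip\emph{Proof of (I2).}
We go through the pairs of distinct transitions that share an input place.
\begin{itemize}
\item Two picks of a gadget are never enabled together, as shown above. An end is enabled only when all $\s{arm}$ places and $\s{wait}$ are empty, and only one $\s{flush}$ place is marked. So it is enabled with no other transition of its gadget.
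\item A box of $p$ is consumed only by input gates of gadgets of $p$, at most one for each gadget, and by commits of nodes that touch $p$. By (J1)--(J3), at most one of these is enabled.
\item Two commits that share a place have the same letter. At most one node of $w\setminus w_0$ has that letter, so at most one of them is enabled.
\item Two detectors that share a place have the same pattern. By (J4), at most one is enabled.
\item Suppose the commit of $n$ and a detector for $\pi$ are enabled, where $\pi(q)$ is the slot of $n$. Then $n_0$ is the $q$-anchor of a witness with pattern $\pi$. By~\eqref{eq:known}, the commit consumes from $\s{ack}(\pi,q)$ and not from $\s{in}(\pi,q,\cdot)$. So they share no place.
\item Two enabled moves that share a place have the same cell type. By (J2) they have the same tuple $(\delta_p)$, and so the same preset. That preset has exactly one transition for each move of the cell, and no other tuple for this cell type is marked.
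\end{itemize}

\smallskip\emph{Proof of (I3).}
While $w$ is fixed, each node is committed at most once and each witness is detected at most once. Only commits start gadgets, and each execution of a gadget is finite. So silent sequences are finite.

Suppose no silent transition is enabled. Then all witnesses in $w_0$ are detected. So $w_0=w$, since otherwise a commit would be enabled. Let $c$ be active and $p\in\dom c$. The gadget of $p$ is not between a pick and an end, since it could then proceed. Nor is it waiting. If it were, the input gates of all signals that are on would have fired, by Lemma~\ref{lem:witness}, Lemma~\ref{lem:slots}(3) and (J6). Then $\s{pick}_c$ would be enabled by Lemma~\ref{lem:formula}. So $p$ is ready for an active cell with $p$ in its domain, which must be $c$. Thus all moves of $c$ are enabled.
\end{proof}

\section{Proofs of results in Section~\ref{sec:conc}}

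A run is \emph{fair} if every cell that becomes active is eventually fired. A set of moves is \emph{coherent} if it has at most one move for each cell. A cell fires at most once in a run. The next lemma is a standard permutation argument, as in~\cite{Kel}.

\begin{lem}[Aux.]\label{lem:perm}
Let $\rho$ be a finite run and $\rho'$ a run, whose moves together form a coherent set. Suppose that $\rho'$ is fair, or that it executes all events executed by $\rho$. Then finitely many exchanges of commuting moves turn $\rho'$ into a run that begins with $\rho$.
\end{lem}

\begin{proof}
Let $\mu$ be the first move of $\rho$ after a common prefix of the two runs. Along $\rho'$, its cell stays active until it fires, and no other cell executes its events. Under either hypothesis it does fire. By coherence, the move is $\mu$. By Lemma~\ref{lem:moves}(2), we can bring $\mu$ back to the end of the common prefix. This preserves the hypotheses, and we repeat.
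\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
(1) A refused event stays refused until it leaves the future, and it is never executed. So if a run executes the configuration $\omega$, its move on a cell $(C,R)$ has transaction $\omega\cap C$ for finite $C$, and $\omega\cap\min C$ for infinite $C$. Two runs that execute $\omega$ thus have coherent moves. By Lemma~\ref{lem:perm}, each contains the moves of the other. The converse is clear.

(2) By (I2) and Lemma~\ref{lem:moves}(2), swaps preserve the process. Conversely, let $\alpha$ and $\beta$ be settled and have the same process. Let $t$ be the first transition of $\alpha$ after a common prefix.

If $t$ is silent, it stays enabled along $\beta$ until it fires, and it fires because $\beta$ is settled. If $t$ stands for a move $\mu$, it stays enabled until $\beta$ fires its cell. That move is $\mu$, so by (I2) the transition is $t$. In both cases, swaps bring $t$ to the end of the common prefix. Eventually $\alpha$ is a prefix of $\beta$. The rest of $\beta$ is silent, and it is empty because $\alpha$ is settled.

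(3) Let $\Phi(\mu)$ be the disjunction, over all runs $\rho\mu$ made of moves of $\Pi$, of the conjunction of the moves of $\rho$. The condition is necessary by definition. Conversely, let $\rho'$ be a run in $\Pi\setminus\{\mu\}$ that contains the moves of such a $\rho$. By Lemma~\ref{lem:perm}, we may assume that $\rho'$ begins with $\rho$. The cell of $\mu$ is active after $\rho$ and is not fired in $\rho'$. So $\rho'\mu$ is a run.
\end{proof}

\section{Proofs of results in Section~\ref{sec:prob}}

\begin{lem}[Aux.]\label{lem:steer}
Let $(v,L)$ be a state, and $x$ a finite configuration of $E^v$ disjoint from the open cells. One can reach a state $(v',\emptyset)$ with $v'\cup x$ conflict-free. If $x$ meets an active cell, one can also have $v'\cap x\ne\emptyset$.
\end{lem}

\begin{proof}
Call a finite configuration $g$ of the future a \emph{guide} if every refused event is in conflict with an event of $g$. Each open cell has a maximal configuration that avoids its refused events, and a finite part of it is in conflict with each of them. By Lemma~\ref{lem:basic}(1), the union of these parts with $x$ is a guide. By the same lemma, a guide meets every open cell.

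Let $g$ be a guide that meets an active cell $(C,R)$. Add events of $\min C$ to $g\cap C$ for as long as no conflict arises. Extend the result to a maximal configuration $\omega$ of $C$. An event of $R$ is minimal, so it is in immediate conflict with an event of $g$, which then lies in $g\cap C$. So $\omega$ avoids $R$ and gives a transaction $\theta\supseteq g\cap\min C\ne\emptyset$. The set $g\cup\omega$ is conflict-free, since an event of $g$ in immediate conflict with $\omega$ would lie in $g\cap C\subseteq\omega$.

An event refused after this move could not be added in the first phase, yet it is not in conflict with $\theta$. So it is in conflict with $g\setminus\theta$. The refused events of other cells are concurrent with $\theta$, so the same holds for them. Hence $g\setminus\theta$ is a smaller guide in the new state.

Apply this step first to an active cell that meets $x$, if there is one. Then apply it to open cells until none is left.
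\end{proof}

\begin{lem}[Aux.]\label{lem:reach}
From a state $(v,\emptyset)$, any finite configuration $x$ of $E^v$ can be executed by finitely many moves.
\end{lem}

\begin{proof}
Call a minimal event of the future \emph{stuck} if it belongs to no active cell in any continuation. It then stays minimal and stuck. We first show:
\begin{itemize}
\item[($\dagger$)] from $(v,\emptyset)$ one can reach a state $(v',\emptyset)$ such that $v'\cup x$ is conflict-free and all minimal events of $x\setminus v'$ are stuck.
\end{itemize}
If some minimal event of $x$ is not stuck, take a shortest continuation after which $x$ meets an active cell. The cells fired on the way are disjoint from $x$. So $x$ is still a configuration of the future, and it is disjoint from the open cells. Apply Lemma~\ref{lem:steer} and use induction on $|x|$.

It remains to show that no state has a stuck event. Suppose one does. Call a place \emph{frozen} if it is marked and no continuation consumes from it. The set of frozen places and the set of labels of stuck events can only grow. Continue to a state from which neither can grow any more. By Lemma~\ref{lem:steer} we may take it to be of the form $(v,\emptyset)$. By (S1), all later states have the same stuck events. Let $Z\neq\emptyset$ be the set of events of $E^v$ that lie at or above a stuck event, and put $Y=E^v\setminus Z$.

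In $(\dagger)$ we now have $x\setminus v'=x\cap Z$. This set meets no active cell in any continuation from $v'$, because its minimal events are stuck. By Lemma~\ref{lem:basic}(1), it stays in the future forever.

We claim that no event of $Y$ is below an event of $Z$. Otherwise some $z\in Z$ consumes a token that some $y\in Y$ produces, say in the place $p$. Apply $(\dagger)$ to $x=\down z$. Then $y\in v'$, and $z$ stays in the future forever, so that token is never consumed. Thus $p$ is frozen at $v'$, and hence already at $v$. But then $y$ puts a second token in $p$, which contradicts safety.

So $\down z\subseteq Z$ for each $z\in Z$, and $z$ stays in the future in every continuation from $v$. On the other hand, $(\dagger)$ shows that each $y\in Y$ is executed in some continuation. So $y$ and $z$ are not in conflict, and hence they are concurrent. By (K2), $Z$ contains a member of $\K(v)$. This cell is active, and its minimal events are stuck, a contradiction.
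\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
(1) We show that a fair firing sequence $\alpha$ gives a fair run. Let a cell be active after a prefix $\alpha_0$, and choose a silent $\beta$ such that $\alpha_0\beta$ is settled. By fairness and (I2), the transitions of $\beta$ can be brought forward in $\alpha$ one at a time. This changes neither the run nor fairness. After $\alpha_0\beta$ the moves of the cell are enabled, so one of them fires.

By Lemma~\ref{lem:perm}, a fair run that obeys $X$ contains the moves of every finite run that obeys $X$. So $\Pi(X)$ is well defined. Moreover, $\Pi\subseteq\Pi(X)$ iff $X$ selects all moves of $\Pi$, which gives the product. The event $\mu\in\Pi(X)$ is a countable union of events of this kind, so it is measurable.

(2) The second claim follows from Lemma~\ref{lem:reach} and (1). For the first, let $e$ be a minimal event of the future of a reachable state. By Lemmas~\ref{lem:steer} and~\ref{lem:reach}, some finite continuation removes $e$ from the future. The possible continuations depend only on the marking and the types of the open cells. There are finitely many cases, so the continuation can be chosen with probability at least a fixed $\varepsilon>0$.

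Run the system in rounds, each of which fires the cells that are active at its start, obeying $X$. This run is fair. Let $\mathcal F_n$ be generated by the first $n$ rounds. Given $\mathcal F_n$, the selections at the cells not yet fired are independent and have their original distributions.

Let $A_e$ be the event that $e$ is minimal in the future after all sufficiently late rounds. Suppose $e$ is minimal in the future after round $n$. If $X$ selects the continuation above, its moves are in $\Pi(X)$ and $A_e$ fails. So $\Pr[A_e\mid\mathcal F_n]\le1-\varepsilon$. By L\'evy's zero-one law, this conditional probability tends to $1$ almost surely on $A_e$. Hence $\Pr[A_e]=0$. If $\omega(X)$ is not maximal, then $A_e$ holds for one of the countably many events $e$.

(3) No cell is ever open. Suppose that $e$ stays in the future throughout a fair run, and let $B\ni e$ be a finite stopping prefix. The sets $B\cap E^v$ decrease, so they are eventually constant. The limit contains an active cell, which later fires and makes the set smaller. This contradiction shows that $\omega(X)$ is maximal.

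Given a maximal configuration $\omega$, let $X$ select $\omega\cap C$ whenever this is a transaction. By Lemma~\ref{lem:basic}(3), the runs that obey $X$ stay inside $\omega$, so $\omega(X)=\omega$.

Finally, suppose that $\omega(X)$ contains the union $v$ of a valid decomposition. Each transaction of the decomposition equals $\omega(X)\cap C$ for its cell $C$. So its moves are coherent with $\Pi(X)$, and they belong to $\Pi(X)$ by Lemma~\ref{lem:perm}. The converse is clear, and (1) gives the product.
\end{proof}

\section{Proofs of results in Section~\ref{sec:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) The events of the first $n$ rounds of $N_1$ form a finite stopping prefix, so $N_1$ is locally finite. Suppose that $U$ implements it. Every transition of $U$ that can fire has a regular input place, since otherwise it could put two tokens in a regular place.

Consider the firing sequences that end at the start of a round. Choose one whose final marking $M$ has a maximal set of marked persistent places. By (I3), there are a continuation $\alpha_1$ that executes just $\s d$ and $\s b$, and a continuation $\alpha_2$ that executes just $\s f$ and $\s b$. Each can be extended to complete the round. So neither marks a new persistent place.

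Keep the transitions whose adjacent persistent places are all marked at $M$, and erase the persistent places. This gives a safe net, marked by $M$, whose firing sequences are firing sequences of $U$. (Empty postsets do no harm here.) The sequences $\alpha_i$ give configurations $x_i$ of its unfolding.

An immediate conflict between $x_1$ and $x_2$ would give two distinct enabled transitions with overlapping presets. By (I2), they would be different moves of one cell. But no cell has two of $\{\s d\}$, $\{\s f\}$, $\{\s b\}$ among its transactions. So $x_1\cup x_2$ is a configuration. By (I1), only one of its events executes $\s b$. This event and its causes lie in $x_1\cap x_2$, which executes neither $\s d$ nor $\s f$. So $U$ can execute $\s b$ as the first move of a round, contrary to (I1).

(2) The maximal configurations of $N_2$ are $\s a^n\s d\s b$, $\s a^n\s d\s c$ and $\s b\s a^\omega$. Suppose that $U$ is such a net. Call a finite firing sequence \emph{good} if, for infinitely many $n$, it extends to a finite one that executes $\s a^n\s d\s c$. The empty sequence is good.

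Let $\alpha$ be good and let $t$ be enabled after it. In each of these extensions we may assume that a transition with preset $\pre t$ fires after $\alpha$. Otherwise we append $t$, which adds no label, because the configuration is already maximal and every finite sequence extends to a fair one. Swaps bring the first such firing to the position just after $\alpha$. As $U$ is finite, $\alpha t'$ is good for some $t'$ with $\pre{t'}=\pre t$.

Visiting the presets of $U$ cyclically, we obtain a fair firing sequence whose finite prefixes are all good. It executes neither $\s b$ nor $\s d$, so its configuration is not maximal.

(3) Until $\s d$ fires, the next occurrences of $\s a$ and $\s d$ form a branching cell. After $\s a^n\s d$ with $n\ge1$, the future consists of events $b_i$ and $c_i$ for $1\le i\le n$. They satisfy $b_i\#_0c_i$, and $c_i\#_0c_j$ for $i\ne j$. This is a single finite cell, whose transactions have $n$ events. So infinitely many different transitions would be needed.
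\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Proposition~\ref{prop:safe}, Theorem~\ref{thm:cmz} and Lemmas~\ref{lem:live} and~\ref{lem:regular} are effective. So Definition~\ref{def:net} is effective once the types of cells and moves are known at each reachable marking.

(1) A prefix $C$ fails to be stopping iff some finite configuration enables two conflicting events, exactly one of which is in $C$. For finite $C$ this is decidable: explore the markings, recording for each token which initial condition or output condition of $C$ it is, if any. For each reachable marking, enumerate the finite prefixes of its future until one is stopping and contains all minimal events. All branching cells lie inside it.

(2) Take a deterministic two-counter machine. Each step depends only on the control state and on which counters are zero. It changes the control state, and changes each counter by at most $1$. The halting state has no step. Halting from $(\gamma_0,0,0)$ is undecidable~\cite{Min}.

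For each counter take the transitions
\[
x_i:\ s_i,\,r_{i-2}\to s_{i+1},\,r_i\qquad\qquad y_i:\ r_i\to\cdots\qquad\qquad(i\ge0),
\]
with $s_0$ marked and $r_{i-2}$ omitted for $i<2$. Identify $s_{i+3}$ with $s_i$ and $x_{i+3}$ with $x_i$ for $i\ge3$. Identify $r_{i+3}$ with $r_i$ and $y_{i+3}$ with $y_i$ for $i\ge1$. The result is a finite safe net whose unfolding has the events $x_i$ and $y_i$. Its immediate conflicts are $y_i\#_0x_{i+2}$. So $y_i$ and $y_j$ are in conflict iff $|i-j|\ge2$. The label of $y_i$ records the \emph{class} of $i$: its residue modulo $3$, and whether it is zero.

For each control state $\gamma$ and each pair of classes $\kappa,\kappa'$, add a transition $z(\gamma,\kappa,\kappa')$. It consumes a private output place of the $y$-transition of class $\kappa$ of the first counter. It does the same for $\kappa'$ and the second counter. To \emph{link} two transitions is to give them a new, initially marked, common input place. Link two $z$-transitions whenever some step of the machine leads from a configuration described by one to a configuration described by the other. Add three more transitions $b$, $h$ and $g$. Link $b$ with the $z$-transition of $(\gamma_0,0,0)$. Link $h$ with each $z$-transition of the halting state. Link $g$ with $h$ and with both transitions $x_0$. Give each new transition a private output place. The net is safe.

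The $z$-events correspond to the machine configurations $(\gamma,i,j)$. Two of them are in immediate conflict iff their labels are linked and their counters differ by at most $1$. A residue modulo $3$ determines a number among $i-1,i,i+1$. So this happens iff one configuration is the successor of the other. The only other immediate conflicts of $z$-events are with $b$ and $h$, and the strict causes of $z$-events are counter events.

The minimal events are $b$, $h$, $g$ and the two events $x_0$. The least stopping prefix of each contains $g$. So the least stopping prefix $C$ of $g$ is the only member of $\K(\emptyset)$. It contains $b$ iff $(\gamma_0,0,0)$ is joined to a halting configuration by forward and backward steps. By determinism, this holds iff the machine halts.

Finally, $b\in C$ iff some first move executes $b$. Given an implementation, this could be decided by exploring its finitely many initial silent sequences.

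(3) Call a stopping prefix of $E^v$ \emph{full} if it consists of all events of $E^v$ with labels in some set $S\subseteq T$. We change Definition~\ref{def:moves} in two ways. We replace $\K(v)$ by the set $\K_k(v)$, consisting of the members of $\K(v)$ with at most $k$ events and the minimal nonempty full stopping prefixes that contain none of those. And a move opens $(C\cap E^{v'},R')$ in place of $(C',R')$.

Apart from the comparisons with AB, the proofs for Sections~\ref{sec:cells}--\ref{sec:prob} use only the following facts about these two choices.
\begin{itemize}
\item The members of $\K(v)$ are pairwise disjoint nonempty stopping prefixes. They depend only on the labelled future, and they satisfy (K1) and (K2).
\item The opened cell is a stopping prefix between $R'$ and $C\cap E^{v'}$, determined by the type of the move.
\item There are finitely many types.
\end{itemize}
We check them for the new choices. Full stopping prefixes are closed under intersection, and a member of $\K(v)$ is inside or disjoint from any stopping prefix. This gives disjointness. A full stopping prefix that is disjoint from $x$ stays full after $x$, and the stopping prefixes inside it do not change. This gives (K1). By (S2), the set $Z$ in (K2) is full. So it contains a minimal nonempty full stopping prefix, which is in $\K_k(v)$ or contains a member of it. Infinite cells are full, and so are the cells they open. A full cell is the event structure of the subnet with transitions $S$, marked by $m(v)$. So there are finitely many types.

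It remains to compute these types. Cells with at most $k$ events are found as in (1). The same exploration, recording whether a token was produced by a transition outside $S$, decides whether $S$ defines a stopping prefix. The reachability graph of the subnet gives the labels that occur, and tells whether the cell is finite. These labels, the marking on their domain and the labels of $R$ identify the type. Lastly, a configuration $\theta\subseteq(\min C)\setminus R$ is a transaction of an infinite cell iff some finite firing sequence of the subnet starts with $\theta$ and disables all other events of $\min C$ without executing them. This is again a finite search.
\end{proof}

\end{document}
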